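\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\MK}{\mathrm M}
\newcommand{\MI}{\mathrm M_{\rm I}}
\newcommand{\MU}{\mathrm M_{{\rm I}\cup{\rm II}}}
\newcommand{\sH}{\mathscr H}
\newcommand{\sI}{\mathscr I}
\newcommand{\sB}{\mathscr B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fA}{\mathfrak A}
\newcommand{\WFa}{\mathrm{WF}_{\rm a}}
\newcommand{\coinf}{C_{\rm c}^\infty}
\newcommand{\p}{\partial}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}
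\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{The Reeh--Schlieder property of the Unruh state on Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Unruh state on a subextreme Kerr spacetime is known to be Hadamard, both for massless fermions and for the massless scalar field. We show that in both cases it satisfies the \emph{analytic} Hadamard condition on the union of the exterior and the interior, for all $0<|a|<M$. As a consequence, it has the Reeh--Schlieder property for every open region on either side of the event horizon, and the renormalized stress-energy tensor of the scalar field is real analytic across the horizon.
\end{abstract}

\maketitle

\section{Introduction}

By the Reeh--Schlieder theorem \cite{RS}, the Minkowski vacuum is cyclic for the observables of any open region, however small. This property makes modular theory available for local algebras, and it implies that spacelike separated regions are entangled \cite{VW}. Since both notions are central to the study of black hole entropy, one would like to know whether the property holds for the state which describes a radiating black hole, the Unruh state \cite{Un}.

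On curved spacetimes, the property is known for ground and KMS states of a timelike Killing field \cite{Ve,St}. Deformation arguments produce states which are cyclic for a prescribed region \cite{Sa}. On real analytic spacetimes there is a general criterion, due to Strohmaier, Verch and Wollenberg \cite{SVW}: it suffices that the microlocal Hadamard condition \cite{Ra} holds with the analytic wave front set in place of the smooth one. Such analytic states are also the starting point of \cite{SW}. G\'erard and Wrochna \cite{GW} constructed examples for the Klein--Gordon field by a Wick rotation near an analytic Cauchy surface, but their construction says nothing about a state which is given in advance.

These results do not decide the question for rotating black holes. The Kerr exterior has no global timelike Killing field, and the Unruh state is neither a ground state nor a KMS state. What is known is its smooth Hadamard property. This was proved by Dappiaggi, Moretti and Pinamonti \cite{DMP} for the scalar field on Schwarzschild, and by G\'erard, H\"afner and Wrochna \cite{GHW} for massless fermions on slowly rotating Kerr. H\"afner and Klein reached the whole subextreme range, first for fermions \cite{HK1} and recently for bosons \cite{HK2}. To our knowledge, both the analytic Hadamard condition and the Reeh--Schlieder property have remained open on Kerr, and across the horizon even on Schwarzschild.

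In this paper we prove both, for massless fermions and for the massless scalar field, in the whole subextreme range. We also show that the renormalized expectation values of the scalar field are real analytic. Their values inside the black hole are thus the analytic continuation of their values outside. Candelas and Jensen \cite{CJ} used such a continuation for the Hartle--Hawking state on Schwarzschild.

The key idea is taken from \cite{HK1}. The Unruh state splits into two parts, each subject to a spectral condition for its own Killing field, and on trapped null geodesics \emph{both} Killing energies detect the time orientation. The geometric fact behind this also appears in \cite{DRS}, as the statement that superradiant frequencies are not trapped. We observe that the spectral conditions hold with exponential accuracy, so that they constrain the analytic wave front set. The remaining geodesics reach the past horizon or past null infinity. For these, the smooth theory relies on a strategy of Moretti \cite{Mo1} and on cutoff arguments which do not control analytic singularities. We use instead a classical device from boundary value problems. We extend the solution by zero across the null boundary, so that its characteristic data become a source. Analytic regularity then propagates from the side where the extension vanishes. We do not use the smooth Hadamard property.

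Our treatment of null infinity needs conformal invariance, so massive fields are not covered. We do not treat the higher spins of \cite{HK2} either. We expect the method to apply to the Kerr--de Sitter state of \cite{Kl}, for which the required mode stability has recently been proved in a range of masses \cite{Hi}, but we do not pursue this here.

Sections \ref{secfields} and \ref{secKerr} collect the facts we need about analytic wave front sets and the Kerr geometry. Section \ref{secTraces} introduces the boundary traces. In Section \ref{secmain} we recall the Unruh state and state our results, which are proved in Sections \ref{secproof} and \ref{seccons}.

\section{The field equations and analytic wave front sets}\label{secfields}

\subsection{Notation}
All spacetimes are four dimensional and real analytic. We write $\cN$ for the set of nonzero null covectors. Its two components $\cN^\pm$ are defined by $\pm\xi\cdot v>0$ for future directed timelike $v$, and $o$ is the zero section.

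We treat two operators at the same time. To each we attach an exponent $\sigma$:
\[
P=\Box_g,\quad \sigma=\tfrac12\quad\text{(scalar field)},\qquad\qquad P=\mathbb D,\quad \sigma=0\quad\text{(Weyl field)}.
\]
Here $\mathbb D$ is the Weyl operator of \cite[Section 2]{HK1}. Both operators are formally self-adjoint and have analytic coefficients in analytic frames. In both cases there is an analytic differential operator $P'$ such that $P'P$ has the scalar principal symbol $g^{-1}(\xi,\xi)$. We omit the bundles from the notation and regard a distribution as the antilinear functional $\phi(f)=\int\bar f\cdot\phi\,d{\rm vol}_g$. On a globally hyperbolic spacetime, $E^{\rm ret}$ and $E^{\rm adv}$ are the retarded and advanced inverses of $P$, and $E=E^{\rm ret}-E^{\rm adv}$.

Under a conformal change $\hat g=w^2g$ of a Ricci-flat metric we set
\[
\hat P=w^{-3}Pw,\qquad \hat\phi=w^{-1}\phi,\qquad \hat f=w^{-3}f .
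\]
Then $\hat P$ is the conformal wave operator, resp.\ the Weyl operator, of $\hat g$, and $\hat\phi(\hat f)=\phi(f)$.

\subsection{Analytic wave front sets}
The analytic wave front set $\WFa$ of a section is the union of those of its components in an analytic frame. We use its basic calculus \cite[Sections 8.4, 8.5]{Ho} and the following three results.

\begin{enumerate}
\item[(A1)] Work in an analytic chart, let $\vartheta\in\coinf$ equal $1$ near $x_0$, and set
\[
e_{x,\xi,\lambda}(y)=\vartheta(y)\,e^{i\lambda\xi\cdot y-\lambda|y-x|^2/2}.
\]
For $\xi_0\ne0$, one has $(x_0,\xi_0)\notin\WFa(\phi)$ if and only if there are $C,\epsilon>0$ such that $|\phi(e_{x,\xi,\lambda})|\le Ce^{-\epsilon\lambda}$ for all $\lambda\ge1$ and all $(x,\xi)$ near $(x_0,\xi_0)$. See \cite{Sj}.

\item[(A2)] Let $L$ be a square matrix of analytic differential operators with principal symbol $p\mathbf 1$, where $p$ is real. Then $\WFa(\phi)\setminus\WFa(L\phi)\subset\{p=0\}$. A segment of a bicharacteristic of $p$ on which $\p_\xi p\ne0$, and which does not meet $\WFa(L\phi)$, is either contained in $\WFa(\phi)$ or disjoint from it. See \cite[Section 8.6]{Ho} for scalar operators and \cite{SKK,KS} for systems.

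\item[(A3)] Suppose that a real analytic function $F$ attains its maximum over $\supp\phi$ at $x$, and that $dF(x)\neq0$. Then both $(x,dF(x))$ and $(x,-dF(x))$ belong to $\WFa(\phi)$. See \cite[Theorem 8.5.6]{Ho}.
\end{enumerate}

\section{The Kerr spacetime}\label{secKerr}

We use the notation of \cite[Section 3]{HK1}, to which we refer for details. As in that paper we assume $0<|a|<M$, although none of our arguments needs $a\ne0$.

\subsection{The exterior}
Let $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$ with $r_-<r_+$, and let $\rho^2=r^2+a^2\cos^2\theta$. On the exterior $\MI=\{r>r_+\}$, in Boyer--Lindquist coordinates,
\begin{equation}\label{eq:G}
G:=\rho^2g^{-1}(\xi,\xi)=\Delta\xi_r^2-\frac{K(r)^2}{\Delta}+G_\theta,
\end{equation}
where
\[
K(r)=(r^2+a^2)\xi_t+a\xi_\varphi,\qquad G_\theta=\xi_\theta^2+\frac{(a\sin^2\theta\,\xi_t+\xi_\varphi)^2}{\sin^2\theta}.
\]
The function $G_\theta\geq0$ extends smoothly to the axis. The quantities $\xi_t$, $\xi_\varphi$ and $G_\theta$ are conserved along null bicharacteristics. The vector field $(r^2+a^2)\p_t+a\p_\varphi$ is timelike and future directed on $\MI$.

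\subsection{The Kerr--Kruskal extension and the past boundary}
The Kerr--Kruskal spacetime $\MK=\rr_U\times\rr_V\times\mathbb S^2_{\theta,\varphi^\#}$ is analytic and globally hyperbolic, and $\{U=V\}$ is a Cauchy surface \cite{GHW}. One has $\MI=\{U>0,\,V>0\}$. Our fields live on the connected, globally hyperbolic region
\[
\MU=\{V>0\},
\]
which consists of the exterior, the future event horizon, and the interior up to the Cauchy horizon. Its boundary in $\MK$ is the null hypersurface $\sH=\{V=0\}$. We set $\sH_-=\sH\cap\{U>0\}$.

Let $w=r^{-1}$. In Kerr-star coordinates $(t^*,w,\theta,\varphi^*)$, the metric $\hat g=w^2g$ extends analytically across past null infinity $\sI=\{w=0\}$. Near $\sI$ we always work with the hatted objects. The \emph{past boundary} of $\MU$ is
\[
\sB=\sH\cup\sI .
\]
Each component is a copy of $\rr_u\times\mathbb S^2$, where
\[
u=-U\ \text{ on }\sH,\qquad u=t^*\ \text{ on }\sI .
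\]
On both components, $\p_u$ is a future directed null generator.

We fix a smooth function $\tau$ on $\MI\cup\sH_-\cup\sI$, of the form $t$ plus a function of $r$, whose level sets $\Sigma_\tau$ are spacelike up to and including $\sH_-$ and $\sI$. Let $\kappa=\frac{r_+-r_-}{2(r_+^2+a^2)}$. Up to constants, $\tau=-\kappa^{-1}\log|u|$ on $\sH_-$ and $\tau=u$ on $\sI$.

\subsection{Killing vector fields}
The two relevant Killing fields are
\[
v_\sI=\p_t,\qquad v_\sH=\p_t+\frac a{r_+^2+a^2}\p_\varphi=\kappa(-U\p_U+V\p_V).
\]
Thus $v_\sI=\p_u$ on $\sI$ and $v_\sH=-\kappa u\p_u$ on $\sH$. We denote by $\Theta^\sI_s$ and $\Theta^\sH_s$ the pull-backs of sections along their flows.

\subsection{Hamiltonian flow}
We call a null bicharacteristic in $\MI$ \emph{trapped} if, in at least one of its two directions, $r$ stays in a compact subset of $]r_+,\infty[$.

\begin{lemma}\label{lem:flow}
Every maximally extended null bicharacteristic over $\MU$ either crosses $\sB$ transversally in the past, or enters $\MI$ and is trapped there.
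\end{lemma}

\begin{proof}
By \cite[Lemma 3.3]{HK1}, a null bicharacteristic in $\MI$ which is not trapped meets $\sH_-$ or $\sI$. A point of $\MU\setminus\MI$ lies in the future of $\{U=V\}$, so a null geodesic through it meets this Cauchy surface in the past. If it does so at $V>0$, it has entered $\MI$. Otherwise it has met $\sH$. Finally, a null geodesic which is tangent to $\sB$ is a generator of $\sB$, and generators do not meet $\MU$.
\end{proof}

\section{Traces}\label{secTraces}

\subsection{The boundary Hilbert space}
For a scalar $\psi$ which is smooth up to $\sB$, let $\cS\psi=(\psi|_\sH,\hat\psi|_\sI)$. For a Weyl spinor, let $\cS\psi=(\psi\cdot\mathfrak i|_\sH,\hat\psi\cdot\hat{\mathit o}|_\sI)$, with the spin frames of \cite[Section 4]{HK1}. These frames are explicit rescalings of the Kinnersley frame. They are analytic, near the axis after multiplication by a phase which depends only on the angles.

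Let $\cF\chi(k)=\int e^{-iku}\chi(u)\,du$. We set $\fh=\fh_\sH\oplus\fh_\sI$, where each summand is the completion of $\coinf(\rr\times\mathbb S^2)$ for the norm
\[
\|\chi\|^2=\int_{\rr\times\mathbb S^2}|k|^{2\sigma}|\cF\chi|^2\,dk\,d\nu .
\]
Here $\nu$ is an analytic density on $\mathbb S^2$. For the Weyl field it is chosen so that $\|\cS\psi\|^2$ is the flux of the conserved current through $\sB$. For the scalar field it is a constant multiple of the round density, fixed on each component by the symplectic flux. The scalar product is antilinear in the first argument, and $\Pi^\pm$ is the projection onto $\{\pm k>0\}$.

\subsection{Traces of advanced solutions}
We need to allow sources whose support meets $\sB$. Let $O$ be either a relatively compact open subset of $\MK$, or a small neighbourhood of a point of $\sI$ in the conformal extension. For $f\in\coinf(O)$, let $\psi_f$ be the solution of $P\psi_f=f$ on $\MU\cup\sB$ which vanishes outside the causal past of $\supp f$.

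In the first case, $\psi_f$ is the restriction of $E^{\rm adv}f$. In the second case, it is obtained by solving backwards from a slice $\Sigma_\tau$ in the future of $O$. No boundary condition is needed, because past directed causal curves can only leave through $\sB$. By finite speed of propagation, $\psi_f$ is smooth up to $\sB$ and depends continuously on $f$, and its traces vanish for large positive $u$. We set
\[
Tf=(T_\sH f,T_\sI f):=\cS\psi_f .
\]

\begin{proposition}\label{prop:T}
The map $T:\coinf(O)\to\fh$ is continuous and has the following properties.
\begin{enumerate}
\item $T(Ph)=\cS h$ for $h\in\coinf(O)$, and $Tf=0$ if $\supp f$ is disjoint from $\MU\cup\sB$.
\item If $f\in\coinf(\MI)$, then $T_\sH f$ is a limit in $\fh_\sH$ of elements of $\coinf(\{u<0\})$, and
\[
(T_\sI\Theta^\sI_sf)(u)=T_\sI f(u+s),\qquad (T_\sH\Theta^\sH_sf)(u)=e^{-(\frac12-\sigma)\kappa s}\,T_\sH f(e^{-\kappa s}u).
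\]
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\tau_0$ such that $O$ does not meet $\{\tau\le\tau_0\}$. For continuity, it suffices to estimate the traces of $\psi=\psi_f$ on $\{\tau\le\tau_0\}$. The data of $\psi$ on $\Sigma_{\tau_0}$ are smooth up to both ends, with seminorms controlled by those of $f$.

For the Weyl field, the flux through $\sB\cap\{\tau_1\le\tau\le\tau_0\}$ and the flux through $\Sigma_{\tau_1}$ are nonnegative, and they add up to the flux through $\Sigma_{\tau_0}$. This gives the bound.

For the scalar field we use \cite[Theorem 3.1 and Corollary 3.1]{DRS}, see also \cite{Mos}, together with the isometry $(t,\varphi)\mapsto(-t,-\varphi)$. They give, for fixed $R$ and $\tau\to-\infty$,
\[
\sup_{\Sigma_\tau\cap\{r\le R\}}|\psi|\le C|\tau|^{-5/4},\qquad \sup_{\Sigma_\tau}r|\psi|\le C|\tau|^{-1/2},\qquad \int_{\sI\cap\{u\le\tau\}}|\p_u\hat\psi|^2\le C|\tau|^{-2}.
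\]
The last estimate combines the decay of the energy on $\Sigma_\tau$ with the bound of the flux by that energy. The constants are controlled by a weighted higher order energy on $\Sigma_{\tau_0}$, which is finite when $\hat\psi$ is smooth up to $\sI$. The first estimate also applies to the solution $v_\sH\psi$.

Cut each trace into pieces $\chi_j$ supported in $|u|\sim2^j$, by a dyadic partition of unity. On $\sH$ we have $|\psi|+|u\p_u\psi|\le C(\log|u|)^{-5/4}$. Hence
\begin{align*}
\|\chi_j\|_{L^2}&\le C2^{j/2}j^{-5/4},& \|\p_u\chi_j\|_{L^2}&\le C2^{-j/2}j^{-5/4}&&\text{on }\sH,\\
\|\chi_j\|_{L^2}&\le C,& \|\p_u\chi_j\|_{L^2}&\le C2^{-j}&&\text{on }\sI .
\end{align*}
Since $\|\chi_j\|^2\le C\|\chi_j\|_{L^2}\|\p_u\chi_j\|_{L^2}$, both series $\sum\chi_j$ converge absolutely in $\fh$. This proves continuity.

Property (1) follows from the uniqueness of $\psi_f$, which gives $\psi_{Ph}=h$. If $\supp f\subset\MI$, the causal past of $\supp f$ meets $\sH$ only in $\sH_-$. The approximation in (2) is then given by the dyadic partial sums for the scalar field, and by density in $L^2$ for the Weyl field. The two identities are immediate for the scalar field. For the Weyl field they are the integrated form of \cite[Proposition 7.7]{GHW}.
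\end{proof}

\section{The Unruh state}\label{secmain}

\begin{definition}
The \emph{Unruh state} on $\MU$ is the quasi-free state with two-point functions
\[
\Lambda^\pm(f,h)=\langle Tf,\Pi^\pm Th\rangle,\qquad f,h\in\coinf(\MU).
\]
\end{definition}

For the Weyl field, this is the state $\omega_{\MU}$ of \cite{GHW,HK1}. The second null infinity of $\MK$, which appears there, does not contribute for test sections in $\MU$. For the real scalar field, it is the formula of \cite{DMP}, with $\Lambda^-=\overline{\Lambda^+}$ as kernels. Its validity on Kerr is the spin zero case of \cite{HK2}. From these constructions we only need the (anti-)commutation relations:
\begin{equation}\label{eq:CR}
\Lambda^+-\Lambda^-=cE\quad\text{(scalar field)},\qquad \Lambda^++\Lambda^-=cE\quad\text{(Weyl field)},
\end{equation}
where $c$ is the same constant as for the Minkowski vacuum.

As usual, $\WFa(\Lambda)'$ denotes the analytic wave front set of the kernel of $\Lambda$, with the sign of the second covector reversed. Our main result is the following.

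\begin{theorem}\label{thm:main}
Let $0<|a|<M$. For the massless scalar field and for the Weyl field, the Unruh state is an analytic Hadamard state on $\MU$, that is,
\[
\WFa(\Lambda^\pm)'\subset\cN^\pm\times\cN^\pm .
\]
\end{theorem}

Let $\fk^\pm$ be the closure of $\Pi^\pm T\coinf(\MU)$. The GNS space of the state is the symmetric Fock space over $\fk^+$ for the scalar field, and the antisymmetric Fock space over $\fk^+\oplus\overline{\fk^-}$ for the Weyl field. Let $\Omega$ be the Fock vacuum. For an open set $O\subset\MU$, let $\fA(O)$ be the von Neumann algebra generated by the fields localized in $O$.

\begin{theorem}\label{thm:RS}
For both fields, $\Omega$ is cyclic for $\fA(O)$, for every nonempty open set $O\subset\MU$. If $O$ is causally disjoint from some nonempty open subset of $\MU$, then $\Omega$ is also separating for $\fA(O)$.
\end{theorem}

In particular, every vector state, including those which describe excitations behind the horizon, can be approximated by acting on $\Omega$ with observables from a small region far from the black hole.

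\begin{theorem}\label{thm:T}
For the scalar field, the expectation values in the Unruh state of the Wick square and of the stress-energy tensor, renormalized by Hadamard point splitting, are real analytic on $\MU$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{secproof}

For $\chi\in\fh$, define a distribution on $\MU$ by
\[
\phi_\chi(f)=\langle Tf,\chi\rangle .
\]
By Proposition \ref{prop:T}(1), it solves $P\phi_\chi=0$. The main step is the following statement about these solutions.

\begin{proposition}\label{prop:main}
If $\chi\in\Ran\Pi^\pm$, then $\WFa(\phi_\chi)\subset\cN^\pm$.
\end{proposition}

We treat the upper sign. For the lower sign, the upper half plane is replaced by the lower one throughout. By Lemma \ref{lem:flow}, there are two kinds of bicharacteristics to consider. Those which cross $\sB$ are the subject of Section \ref{sec:boundary}, and the trapped ones of Sections \ref{sec:Killing} and \ref{sec:trapped}.

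\subsection{Preparations}
The next lemma is a variant of \cite[Theorem 8.4.8]{Ho} and \cite[Theorem 2.8]{SVW}. It requires holomorphy in one variable only.

\begin{lemma}\label{lem:strip}
Let $\phi$ be a distribution near $x_0\in\rr^n$, and let $\mathbf e_1$ be the first basis vector. Let $\phi_z$, for $|\Re z|<\delta$ and $0\le\Im z<\delta$, be a family of distributions on a neighbourhood of $x_0$. Assume that the family is weakly continuous, that it is weakly holomorphic for $\Im z>0$, and that $\phi_s=\phi(\cdot+s\mathbf e_1)$ for real $s$. Then $\xi_1\ge0$ for all $(x_0,\xi)\in\WFa(\phi)$.
\end{lemma}

\begin{proof}
For small real $s$, the identity $\phi_{z+s}=\phi_z(\cdot+s\mathbf e_1)$ holds for real $z$. By uniqueness of holomorphic extensions, it holds for complex $z$. Hence $\p_z\phi_z=\p_1\phi_z$ for $\Im z>0$.

Let $\xi_1\le-c<0$, let $x$ be near $x_0$, and let $\vartheta$ be as in (A1). Consider the entire function $Q(y)=\exp(-i\lambda\xi\cdot y-\lambda(y-x)^2/2)$, and set
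\[
A(b)=\int\phi_{ib}(y)\,\vartheta(y)\,Q(y+ib\mathbf e_1)\,dy,\qquad 0\le b\le b_0:=\min(c,\delta/2).
\]
Then $A(0)=\phi(e_{x,\xi,\lambda})$, and an integration by parts gives
\[
A'(b)=-i\int\phi_{ib}(y)\,\p_1\vartheta(y)\,Q(y+ib\mathbf e_1)\,dy .
\]
For $0\le b\le b_0$ we have
\[
|Q(y+ib\mathbf e_1)|=e^{\lambda(b\xi_1+b^2/2-|y-x|^2/2)}\le e^{-\lambda(cb+|y-x|^2)/2},
\]
and each derivative of $Q$ costs at most a factor $C\lambda$. By the Banach--Steinhaus theorem, the $\phi_{ib}$ are bounded by a common seminorm on test functions supported in $\supp\vartheta$. Thus $A(b_0)$ is exponentially small in $\lambda$. So is $A'$, because $|y-x|$ is bounded below on $\supp\p_1\vartheta$. Therefore $A(0)$ is exponentially small, locally uniformly in $(x,\xi)$, and (A1) applies.
\end{proof}

\subsection{Bicharacteristics which reach the boundary}\label{sec:boundary}

\begin{lemma}\label{lem:boundary}
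Let $\chi\in\Ran\Pi^+$, and let $\gamma\subset\cN^-$ be a bicharacteristic over $\MU$ which crosses $\sB$ transversally. Then $\gamma\cap\WFa(\phi_\chi)=\emptyset$.
\end{lemma}

\begin{proof}
Let $y$ be the crossing point and $O$ a small neighbourhood of $y$, in $\MK$ or in the conformal extension. Null bicharacteristics are conformally invariant, so $\gamma$ continues through $y$ in both cases. By Proposition \ref{prop:T}, the formula
\[
\tilde\phi(f)=\langle Tf,\chi\rangle,\qquad f\in\coinf(O),
\]
defines a distribution on $O$. It agrees with $\phi_\chi$ on the future side of $\sB$ and vanishes on the past side. Moreover,
\[
(P\tilde\phi)(h)=\langle T(Ph),\chi\rangle=\langle\cS h,\chi\rangle,\qquad h\in\coinf(O).
\]
Hence $P\tilde\phi$ is the product of an analytic section with the distribution
\[
\mu=\big(|D_u|^{2\sigma}\chi\big)\otimes\delta(x^0),
\]
where $x^0=V$ if $y\in\sH$ and $x^0=w$ if $y\in\sI$.

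Since $\cF\chi$ is supported in $k\ge0$, the multiplier $e^{izk}$ acts on $\chi$ as a strongly continuous family of contractions for $\Im z\ge0$, holomorphic for $\Im z>0$. Thus Lemma \ref{lem:strip} applies to $\mu$ in the direction $\p_u$. It shows that $\WFa(P\tilde\phi)$ lies over $\sB$ and is contained in $\{\xi\cdot\p_u\ge0\}$.

At $y$, the covector $\xi$ of $\gamma$ belongs to $\cN^-$ and the vector $\p_u$ is future directed and null, so $\xi\cdot\p_u\le0$. Equality would make $\gamma$ tangent to the generator of $\sB$. Hence $\xi\cdot\p_u<0$, and $\gamma$ does not meet $\WFa(P'P\tilde\phi)$. On the past side of $\sB$, it does not meet $\WFa(\tilde\phi)$ either. By (A2), the same is true on the future side, and then along all of $\gamma$.
\end{proof}

\subsection{The two Killing flows}\label{sec:Killing}
Write $\chi=(\chi_\sH,\chi_\sI)$, and accordingly $\phi_\chi=\phi_\sH+\phi_\sI$. The following is the analytic counterpart of \cite[Lemma 8.6]{GHW}, the spectral lemma used in \cite{HK1}. The argument on the horizon is the one familiar from the Bisognano--Wichmann theorem \cite{BW}.

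\begin{lemma}\label{lem:Killing}
Let $\chi\in\Ran\Pi^+$. Then, over $\MI$,
\[
\WFa(\phi_\sI)\subset\{\xi\cdot v_\sI\ge0\},\qquad \WFa(\phi_\sH)\subset\{\xi\cdot v_\sH\ge0\}.
\]
\end{lemma}

\begin{proof}
Both Killing fields are analytic and nowhere zero on $\MI$. Near any point, we can therefore choose analytic coordinates and frames in which the given flow acts by translation. By Lemma \ref{lem:strip}, it suffices to continue $\Theta^\sI_s\phi_\sI$ and $\Theta^\sH_s\phi_\sH$ to a strip above the real $s$-axis.

Let $f\in\coinf(\MI)$. By Proposition \ref{prop:T}(2),
\[
(\Theta^\sI_s\phi_\sI)(f)=\phi_\sI(\Theta^\sI_{-s}f)=\langle T_\sI f,\chi_\sI(\cdot+s)\rangle .
\]
This continues to $\Im s\ge0$, as in the previous proof.

For the horizon, first let $\eta\in\coinf(\{u<0\})$. Then $\cF\eta$ is entire and decays rapidly in $\Im k\ge0$. For $-\pi/\kappa\le\Im z\le0$, define $F_\eta(z)\in\Pi^+\fh_\sH$ by
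\[
\cF\big(F_\eta(z)\big)(k)=e^{-(\frac12+\sigma)\kappa z}\,\cF\eta(e^{-\kappa z}k),\qquad k>0 .
\]
The function $F_\eta$ is continuous on this closed strip and holomorphic inside. Its norm depends only on $\Im z$. The norm equals $\|\Pi^+\eta\|$ on the upper edge and $\|\Pi^-\eta\|$ on the lower edge. The three lines theorem gives
\[
\|F_\eta(z)\|\le\|\eta\|
\]
on the whole strip. By Proposition \ref{prop:T}(2) and uniform convergence, $F_\eta$ is defined and has the same properties for $\eta=T_\sH f$. For this $\eta$ and real $s$, the same proposition gives $F_\eta(s)=\Pi^+T_\sH\Theta^\sH_{-s}f$. Hence
\[
f\mapsto\big\langle F_{T_\sH f}(\bar z),\chi_\sH\big\rangle,\qquad 0\le\Im z\le\pi/\kappa,
\]
is a family of distributions which is continuous in $z$, holomorphic inside the strip, and equal to $\Theta^\sH_z\phi_\sH$ for real $z$.
\end{proof}

\subsection{Analysis on the trapped set}\label{sec:trapped}
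The inequalities in Lemma \ref{lem:Killing} are not strict. We therefore need the sign property of \cite[Section 6]{HK1} with strict inequalities, and we give a direct proof of this version.

\begin{lemma}\label{lem:sign}
On a trapped bicharacteristic in $\cN^\pm$, one has $\pm\xi\cdot v_\sI>0$ and $\pm\xi\cdot v_\sH>0$.
\end{lemma}

\begin{proof}
Replacing $\xi$ by $-\xi$, we may assume that the bicharacteristic lies in $\cN^+$. Parametrize it by the Hamiltonian flow of $G$. Let $I\subset\,]r_+,\infty[$ be the closure of the range of $r$ on a trapped half of the curve. This is a compact interval, and the parameter is unbounded on that half.

We first show that $K>0$ on $I$. Along the curve, $K>0$, because $K$ is the pairing of $\xi$ with a future directed timelike vector. If $G_\theta>0$, then \eqref{eq:G} gives $K^2\ge\Delta G_\theta$, so $K$ is bounded away from zero. If $G_\theta=0$, then $K=\rho^2\xi_t$ along the curve, so that $\xi_t>0$ and $K\ge r_+^2\xi_t$.

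Next, Hamilton's equations give
\[
\frac d{ds}\big(\sqrt\Delta\,\xi_r\big)=\sqrt\Delta\;\p_r\Big(\frac{K^2}\Delta\Big).
\]
By \eqref{eq:G}, $\sqrt\Delta\,\xi_r$ is bounded on the trapped half. Hence $\p_r(K^2/\Delta)$ vanishes at some $r_0\in I$. Since $K(r_0)>0$, this means that
\[
\xi\cdot v_\sI=\xi_t=\frac{(r_0-M)K(r_0)}{2r_0\Delta(r_0)}>0 .
\]
It follows that
\begin{align*}
(r_+^2+a^2)\,\xi\cdot v_\sH=K(r_+)&=K(r_0)-(r_0^2-r_+^2)\,\xi_t\\
&=K(r_0)\Big(1-\frac{r_0+r_+}{2r_0}\cdot\frac{r_0-M}{r_0-r_-}\Big).
\end{align*}
Both fractions lie in $]0,1[$, because $r_-<M<r_+<r_0$. Thus $\xi\cdot v_\sH>0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Let $\chi\in\Ran\Pi^+$. By (A2), $\WFa(\phi_\chi)$ is a union of null bicharacteristics. Let $\gamma\subset\cN^-$ be a maximally extended bicharacteristic. If $\gamma$ crosses $\sB$, it is disjoint from $\WFa(\phi_\chi)$ by Lemma \ref{lem:boundary}.

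Otherwise, by Lemma \ref{lem:flow}, it contains a trapped point $(x,\xi)$ over $\MI$. Lemma \ref{lem:sign} gives $\xi\cdot v_\sI<0$ and $\xi\cdot v_\sH<0$. By Lemma \ref{lem:Killing}, $(x,\xi)$ belongs neither to $\WFa(\phi_\sI)$ nor to $\WFa(\phi_\sH)$. Hence it does not belong to $\WFa(\phi_\chi)$, and by (A2) no point of $\gamma$ does. \qed

\subsection{End of the proof of Theorem \ref{thm:main}}
We first make Proposition \ref{prop:main} uniform in $\chi$. Fix $(x_0,\xi_0)\notin\cN^+$ with $\xi_0\ne0$, and a vector of an analytic frame, which we suppress. For $j\ge1$, let $B_j$ be the set of $\chi\in\Ran\Pi^+$ such that
\[
|\langle Te_{x,\xi,\lambda},\chi\rangle|\le je^{-\lambda/j}\qquad\text{for all }\lambda\ge1\text{ and }|(x,\xi)-(x_0,\xi_0)|\le1/j .
\]
These sets are closed, convex and symmetric. By Proposition \ref{prop:main} and (A1), they cover $\Ran\Pi^+$. By Baire's theorem, one of them contains a ball around $0$. Hence
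\[
\|\Pi^+Te_{x,\xi,\lambda}\|\le Ce^{-\epsilon\lambda}\qquad\text{for }(x,\xi)\text{ near }(x_0,\xi_0).
\]
Near any other point $(x',\xi')$, including $\xi'=0$, this norm grows at most polynomially in $\lambda$. The transform in (A1) of the kernel of $\Lambda^+$ at $(x,x';\xi,-\xi')$ is
\[
\langle\Pi^+Te_{x,\xi,\lambda},\Pi^+Te_{x',\xi',\lambda}\rangle .
\]
The Cauchy--Schwarz inequality, and the same argument for $\Lambda^-$, therefore give
\begin{equation}\label{eq:weak}
\WFa(\Lambda^\pm)'\subset(\cN^\pm\cup o)\times(\cN^\pm\cup o).
\end{equation}

It remains to exclude that one of the two covectors vanishes. By \eqref{eq:weak}, the sets $\WFa(\Lambda^+)$ and $\WFa(\Lambda^-)$ are disjoint. By \eqref{eq:CR}, both are then contained in $\WFa(E)$.

Consider a point $(x,\xi;x',0)$ with $(x,\xi)\in\cN$, and let $P$ act in the first variable. The kernel of $PE^{\rm ret}$ is the delta distribution of the diagonal, whose analytic wave front set contains no point with a vanishing second covector. So (A2) applies along the bicharacteristic $(x(s),\xi(s);x',0)$. By global hyperbolicity, $x(s)$ leaves $J^+(x')$ in the past, and there the kernel of $E^{\rm ret}$ vanishes. Thus $(x,\xi;x',0)\notin\WFa(E^{\rm ret})$. Following the curve to the future gives the same conclusion for $E^{\rm adv}$. Points with a vanishing first covector are excluded as well, because $\Lambda^\pm$ are Hermitian. \qed

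\section{Proof of Theorems \ref{thm:RS} and \ref{thm:T}}\label{seccons}

\subsection{Proof of Theorem \ref{thm:RS}}
The argument is that of \cite{SVW}, at the level of one-particle vectors. We claim that $\Pi^\pm T\coinf(O)$ is dense in $\fk^\pm$. Let $\chi\in\fk^\pm$ be orthogonal to this subspace. Then $\phi_\chi$ vanishes on $O$.

Suppose that $\phi_\chi\ne0$. Since $\MU$ is connected, $\supp\phi_\chi$ has a boundary point. In an analytic chart around that point, we can find an open ball which is disjoint from the support and whose boundary touches it. By (A3), $\WFa(\phi_\chi)$ contains a pair of opposite covectors. This contradicts Proposition \ref{prop:main}. Hence $\phi_\chi=0$, which means that $\chi\perp\fk^\pm$. So $\chi=0$, and the claim is proved.

A product of $n$ field operators localized in $O$ maps $\Omega$ into the closure of $\fA(O)\Omega$. The resulting vector has at most $n$ particles, and its $n$-particle component is the symmetrized or antisymmetrized product of the corresponding one-particle vectors. By the claim and induction on $n$, the closure of $\fA(O)\Omega$ contains every $n$-particle space. Thus $\Omega$ is cyclic.

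Let $O'$ be nonempty, open and causally disjoint from $O$. For the scalar field, $\fA(O')$ commutes with $\fA(O)$. For the Weyl field this holds after conjugating $\fA(O')$ by the Klein twist, a unitary which fixes $\Omega$. In both cases $\Omega$ is cyclic for the commutant of $\fA(O)$, and hence separating for $\fA(O)$. \qed

\subsection{Proof of Theorem \ref{thm:T}}
Fix $x_0\in\MU$ and an analytic orthonormal frame near $x_0$, with $\mathbf e_0$ future directed. Let $z(x,x')\in\rr^4$ be the components of $\exp_{x'}^{-1}(x)$ in this frame. Since the metric is analytic, Hadamard's series converges near $(x_0,x_0)$, see \cite[Section 4.3]{Fr}. The Hadamard parametrix therefore has the form
\[
H=\frac{\mathsf u}{\Gamma}+\mathsf v\log\Gamma,\qquad \Gamma=-(z^0+i0)^2+|\vec z\,|^2,
\]
where $\mathsf u$ and $\mathsf v$ are real valued analytic functions of $(x,x')$. It satisfies $H-\bar H=cE$. By \eqref{eq:CR}, the distribution $W=\Lambda^+-H$ is real.

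As distributions in $z$, both $\Gamma^{-1}$ and $\log\Gamma$ are boundary values of functions holomorphic in the tube over the open future cone. Their analytic wave front sets thus contain only future pointing causal covectors \cite[Theorem 8.4.8]{Ho}. On the diagonal, $\p_xz$ is the coframe. Consequently, near $(x_0,x_0)$, every point $(x,\xi;x',\xi')$ of $\WFa(H)$ satisfies $\xi\cdot\mathbf e_0>0$. By Theorem \ref{thm:main} this also holds for $\WFa(\Lambda^+)$, and hence for $\WFa(W)$.

The analytic wave front set of a real distribution is invariant under the change of sign of the covectors. It follows that $\WFa(W)$ is empty, so that $W$ is analytic near $(x_0,x_0)$. The two expectation values are obtained by applying differential operators with analytic coefficients to $W$, restricting to the diagonal, and adding polynomials in the curvature and its derivatives \cite{HW,Mo2}. They are therefore analytic near $x_0$. \qed

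\begin{thebibliography}{GHW}

\bibitem[BW]{BW} J.~Bisognano, E.~Wichmann, \emph{On the duality condition for a Hermitian scalar field}, J. Math. Phys. 16 (1975).

\bibitem[CJ]{CJ} P.~Candelas, B.~Jensen, \emph{Feynman Green function inside a Schwarzschild black hole}, Phys. Rev. D 33 (1986).

\bibitem[DMP]{DMP} C.~Dappiaggi, V.~Moretti, N.~Pinamonti, \emph{Rigorous construction and Hadamard property of the Unruh state in Schwarzschild spacetime}, Adv. Theor. Math. Phys. 15 (2011).

\bibitem[DRS]{DRS} M.~Dafermos, I.~Rodnianski, Y.~Shlapentokh-Rothman, \emph{Decay for solutions of the wave equation on Kerr exterior spacetimes III: the full subextremal case $|a|<M$}, Ann. of Math. 183 (2016).

\bibitem[Fr]{Fr} F.~G.~Friedlander, \emph{The Wave Equation on a Curved Space-Time}, Cambridge University Press, 1975.

\bibitem[GHW]{GHW} C.~G\'erard, D.~H\"afner, M.~Wrochna, \emph{The Unruh state for massless fermions on Kerr spacetime and its Hadamard property}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).

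\bibitem[GW]{GW} C.~G\'erard, M.~Wrochna, \emph{Analytic Hadamard states, Calder\'on projectors and Wick rotation near analytic Cauchy surfaces}, Comm. Math. Phys. 366 (2019).

\bibitem[HK1]{HK1} D.~H\"afner, C.~Klein, \emph{Hadamard property of the Unruh state for massless fermions on Kerr spacetime: the large $a$ case}, arXiv:2403.09261.

\bibitem[HK2]{HK2} D.~H\"afner, C.~Klein, \emph{The Unruh state for bosonic Teukolsky fields on subextreme Kerr spacetimes}, arXiv:2602.09796.

\bibitem[Hi]{Hi} P.~Hintz, \emph{Mode stability for the Klein--Gordon equation on subextremal Kerr--de Sitter spacetimes}, arXiv:2608.25868.

\bibitem[H\"o]{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem[HW]{HW} S.~Hollands, R.~Wald, \emph{Local Wick polynomials and time ordered products of quantum fields in curved spacetime}, Comm. Math. Phys. 223 (2001).

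\bibitem[Kl]{Kl} C.~Klein, \emph{Construction of the Unruh state for a real scalar field on the Kerr--de Sitter spacetime}, arXiv:2206.05073; \emph{Exploring quantum fields in rotating black holes}, arXiv:2510.17623.

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, \emph{Micro-hyperbolic systems}, Acta Math. 142 (1979).

\bibitem[Mo1]{Mo1} V.~Moretti, \emph{Quantum out-states holographically induced by asymptotic flatness: invariance under spacetime symmetries, energy positivity and Hadamard property}, Comm. Math. Phys. 279 (2008).

\bibitem[Mo2]{Mo2} V.~Moretti, \emph{Comments on the stress-energy tensor operator in curved spacetime}, Comm. Math. Phys. 232 (2003).

\bibitem[Mos]{Mos} G.~Moschidis, \emph{The $r^p$-weighted energy method of Dafermos and Rodnianski in general asymptotically flat spacetimes and applications}, Ann. PDE 2 (2016).

\bibitem[Ra]{Ra} M.~Radzikowski, \emph{Micro-local approach to the Hadamard condition in quantum field theory on curved space-time}, Comm. Math. Phys. 179 (1996).

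\bibitem[RS]{RS} H.~Reeh, S.~Schlieder, \emph{Bemerkungen zur Unit\"ar\"aquivalenz von Lorentzinvarianten Feldern}, Nuovo Cimento 22 (1961).

\bibitem[Sa]{Sa} K.~Sanders, \emph{On the Reeh--Schlieder property in curved spacetime}, Comm. Math. Phys. 288 (2009).

\bibitem[Sj]{Sj} J.~Sj\"ostrand, \emph{Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).

\bibitem[SKK]{SKK} M.~Sato, T.~Kawai, M.~Kashiwara, \emph{Microfunctions and pseudo-differential equations}, Lecture Notes in Math. 287, Springer, 1973.

\bibitem[St]{St} A.~Strohmaier, \emph{The Reeh--Schlieder property for quantum fields on stationary spacetimes}, Comm. Math. Phys. 215 (2000).

\bibitem[SVW]{SVW} A.~Strohmaier, R.~Verch, M.~Wollenberg, \emph{Microlocal analysis of quantum fields on curved space-times: analytic wave front sets and Reeh--Schlieder theorems}, J. Math. Phys. 43 (2002).

\bibitem[SW]{SW} A.~Strohmaier, E.~Witten, \emph{Analytic states in quantum field theory on curved spacetimes}, Ann. Henri Poincar\'e 25 (2024).

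\bibitem[Un]{Un} W.~G.~Unruh, \emph{Notes on black-hole evaporation}, Phys. Rev. D 14 (1976).

\bibitem[Ve]{Ve} R.~Verch, \emph{Antilocality and a Reeh--Schlieder theorem on manifolds}, Lett. Math. Phys. 28 (1993).

\bibitem[VW]{VW} R.~Verch, R.~Werner, \emph{Distillability and positivity of partial transposes in general quantum field systems}, Rev. Math. Phys. 17 (2005).

\end{thebibliography}

\end{document}
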